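\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{{\bf Proof. }}{$\Box$\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CP}{{\cal P}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\tc}{{\mathfrak t}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ch}{\operatorname{Ch}}
\title{Asymptotic Chow stability of a singular toric variety, with a local condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
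\maketitle

\begin{abstract}
We attach a number to each transverse cone of a lattice polytope. A uniformly
K-stable polarized toric variety, of any dimension and with \emph{arbitrary}
singularities, is asymptotically Chow polystable relative to its torus if all
these numbers are positive, and asymptotically unstable if one of them is
negative.
\end{abstract}

\section{Introduction}

In \cite{Mum}, Mumford showed that the local rings of an asymptotically Chow
semistable variety must satisfy a semistability condition of their own. For a
smooth variety with a constant scalar curvature K\"ahler metric, asymptotic Chow
stability holds once the obstructions coming from automorphisms vanish
\cite{Don01,Mab}. For singular varieties, K-stability is not enough
\cite{Oda,WX}. The question is whether Mumford's local obstruction is the only
additional one.

We answer this question for toric varieties, apart from a boundary case stated
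below. For a pointed rational cone $\cc$ in a space with lattice $\Lambda$, put
\begin{equation}\label{theta}
\theta(\cc)=\inf_g\Big(\sum_{x\in\cc\cap\Lambda}g(x)-\int_\cc g\Big),
\end{equation}
where $g$ runs over the compactly supported convex functions on $\cc$ with
$g(0)=1$. Let $P$ be a lattice polytope of dimension $n$, let $\tc(P,F)$ be its
transverse cone along a face $F$, and let $(X,L)$ be the corresponding polarized
toric variety. Assume that $(X,L)$ is uniformly K-stable and that its Futaki-Ono
invariants vanish. Then (Theorem \ref{main}):
\begin{itemize}
\item if $\theta(\tc(P,F))>0$ for every proper face $F$, then $(X,L^k)$ is Chow
polystable for all large $k$;
\item if $\theta(\tc(P,F))<0$ for some $F$, then $(X,L^k)$ is Chow unstable for
all large $k$.
\end{itemize}
The singularities need not be isolated or simplicial, and each condition involves
\emph{one cone only}. Without the hypothesis on the Futaki-Ono invariants, the same
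statements hold for relative stability. Moreover, uniform K-stability together with
the positivity of the numbers $\theta$ is \emph{equivalent} to a uniform form of
asymptotic relative Chow stability.

When the smallest $\theta$ is exactly $0$, the uniform form fails, but we do not
decide ordinary stability in general. We do decide it for all surfaces, and in any
dimension when the singularities are cones over Segre-Veronese varieties. In these
cases, under the two assumptions above, asymptotic Chow stability holds if and only
if all multiplicities are less than $(n+1)!$ (Corollary \ref{explicit}).

Consider first the projective line. Its Chow stability comes from the trapezoid
inequality for a convex function,
\begin{equation}\label{trapezoid}
\int_0^k g\le \tfrac12g(0)+g(1)+\dots+g(k-1)+\tfrac12g(k).
\end{equation}
What matters in (\ref{trapezoid}) is that no weight exceeds $1$, and that the weights
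on the boundary are smaller. The main step of this article is to construct such an
inequality for $kP$ (Theorem \ref{quadrature}).

\bigskip

In \cite{Ono11,Ono13}, Ono translated the Chow stability of a toric variety into an
inequality for convex functions, using the Chow polytope of \cite{KSZ}. The
Futaki-Ono invariants can be nonzero even on a toric K\"ahler-Einstein manifold
\cite{OSY}. Yotsutani and Zhou \cite{YZ} gave the relative version of the
translation.

In \cite{LLSW}, Lee, Li, Sturm and Wang treated the smoothable K\"ahler-Einstein
toric del Pezzo surfaces, and Lee \cite{Lee} studied symmetric reflexive polytopes.
The closest earlier result is due to Lee and Yotsutani \cite{LY}. Under the same two
assumptions, they give a sufficient criterion in terms of triangulations of
neighborhoods of the vertices, and they verify it when $X$ is smooth. The plan of
combining a weighted inequality like (\ref{trapezoid}) with K-stability is taken from
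these works. The new point is that no triangulation has to be supplied: suitable
weights exist as soon as the strict form of the necessary local condition holds. For
the stability of local rings in general, see \cite{Shah,MS}.

The local formulas of McMullen \cite{McM} and of Berline and Vergne \cite{BV} also
compare a sum with an integral through contributions of transverse cones. They are
identities for polynomials, and give no sign for a convex function. We use instead
barycenter preserving kernels, whose duality with convex functions is classical
\cite{Str}. We first show that such a kernel on a cone can be repaired by changing it
in a bounded region. We then carry out these repairs along the faces of $P$, in order
of increasing codimension.

\section{Definitions and notations}

\subsection{Polytopes and cones}

Let $V$ be a real vector space of dimension $n$ with a lattice $\Lambda$. On $V$, on
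its rational subspaces and on the quotients by them, Lebesgue measure is normalized
by the corresponding lattice. We fix Euclidean norms, and $B(y,R)$ is the closed ball
of center $y$ and radius $R$. Convex functions are assumed continuous, and
$a_+=\max(a,0)$.

Let $P\subset V$ be a lattice polytope of dimension $n$. We write
$P_k=P\cap k^{-1}\Lambda$ and $\partial P_k=P_k\cap\partial P$. The measure $d\sigma$
on $\partial P$ is the normalized Lebesgue measure on each facet. For a $C^\infty$
function $f$, one has (see \cite{Tate})
\begin{equation}\label{EM}
k^{-n}\sum_{P_k}f=\int_Pf+\frac1{2k}\int_{\partial P}f\,d\sigma+O(k^{-2}).
\end{equation}

Let $F$ be a face of $P$, and let $\lin(F)$ be the subspace parallel to $F$. The
\emph{tangent cone} is $T(P,F)=\R_+(P-x)$, for $x$ in the relative interior of $F$.
Thus $T(P,P)=V$. The \emph{transverse cone} $\tc(P,F)$ is the image of $T(P,F)$ in
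$V/\lin(F)$. It is pointed and has nonempty interior.

\begin{lemma}\label{models}
For every $R>0$ there is $\rho>0$ with the following properties.

(a) If $k\ge\rho$ and $y\in kP$, then $kP$ coincides in $B(y,R)$ with a lattice
translate of some $T(P,F)$. If the distance from $y$ to the faces of $kP$ of
codimension $2$ is at least $\rho$, we can take $F$ of codimension at most $1$.

(b) If $y\in T(P,F)$ is at distance at least $\rho$ from $\lin(F)$, then $T(P,F)$
coincides in $B(y,R)$ with $T(P,F')$ for some face $F'\supsetneq F$.
\end{lemma}
\begin{proof}
Consider the facets whose hyperplanes meet $B(y,R)$. They have a common point. This is
clear in case (b), and follows from the compactness of $P$ in case (a), for $k$ large.
Their intersection is a face (the whole polyhedron if there is no such facet), and in
$B(y,R)$ the polyhedron coincides with its tangent cone along this face. By Hoffman's
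bound for linear inequalities \cite{Hof}, the distance from $y$ to this face is at most
$CR$, where $C$ depends only on $P$. Take $\rho>CR$.
\end{proof}

\subsection{A number associated to a cone}

Let $\cc$ be a pointed rational cone with nonempty interior, of dimension $d\ge1$. Let
$\CK(\cc)$ be the set of convex functions on $\cc$ with compact support. Such a function
is non-increasing in every direction of $\cc$. Hence it is nonnegative and has its
maximum at $0$.

\begin{definition}
For $g\in\CK(\cc)$ we set $D(g)=\sum_{\cc\cap\Lambda}g-\int_\cc g$, and
$$\theta(\cc)=\inf\{D(g)\;;\;g\in\CK(\cc),\ g(0)=1\}.$$
\end{definition}

Let $K$ be the convex hull of the nonzero lattice points of $\cc$. The multiplicity of the
affine toric variety $\operatorname{Spec}\C[\cc\cap\Lambda]$ at its fixed point is
$e(\cc)=d!\vol(\cc\setminus K)$. The largest convex function equal to $1$ at $0$ and to
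$0$ on $K$ has integral $\vol(\cc\setminus K)/(d+1)$. Therefore
\begin{equation}\label{upper}
\theta(\cc)\le1-\frac{e(\cc)}{(d+1)!}.
\end{equation}

\begin{remark}
A monomial ideal of finite colength in $\C[\cc\cap\Lambda][[t]]$ is given by a function
$\varphi\ge0$ on $\cc\cap\Lambda$. Its colength is $\sum\varphi$, and its multiplicity is
$(d+1)!$ times the integral of the convex envelope of $\varphi$. Thus $\theta(\cc)\ge0$ is
Mumford's semistability tested on monomial ideals, and $\theta(\cc)>0$ is a uniform form
of the strict inequality.
\end{remark}

\subsection{Kernels}

\begin{definition}
Let $\pp$ be a polyhedron with nonempty interior. A \emph{kernel} on $\pp$ is a Borel
function $\kappa(y,x)\ge0$ of $y\in\pp$ and $x\in\pp\cap\Lambda$ such that
$$\sum_x\kappa(y,x)=1,\qquad\sum_x\kappa(y,x)\,x=y,$$
and which vanishes for $|x-y|>R$, for some $R$ called its range. Its \emph{weights} are
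$w(x)=\int_\pp\kappa(y,x)\,dy$. For $\delta>0$, the kernel is \emph{$\delta$-good at $x$}
if $w(x)\le1$, and $w(x)\le1-\delta$ in case $x\in\partial\pp$.
\end{definition}

For a function $g$ we put
$$j_g(y)=\sum_x\kappa(y,x)g(x)-g(y).$$
Then $j_g\ge0$ if $g$ is convex, and $j_g=0$ if $g$ is affine. If $g$ has compact support,
\begin{equation}\label{identity}
\sum_{\pp\cap\Lambda}g-\int_\pp g=\int_\pp j_g+\sum_{\pp\cap\Lambda}(1-w)g.
\end{equation}
In particular, if a kernel on a cone $\cc$ has all its weights at most $1$, then
\begin{equation}\label{lower}
\theta(\cc)\ge1-w(0).
\end{equation}

\begin{example}\label{halfline}
On $\R_+$, the kernel $(1-|x-y|)_+$ has weights $\frac12,1,1,\dots$ By (\ref{upper}) and
(\ref{lower}), $\theta(\R_+)=\frac12$.
\end{example}

\subsection{Stability of the toric variety defined by $P$}

Let $(X,L)$ be the polarized toric variety defined by $P$, and let $k$ be large. We use
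the following criterion (\cite{KSZ,Ono13}, see also \cite{LLSW}). The pair $(X,L^k)$ is
Chow semistable if and only if the mean of every convex function over $P_k$ is at least
its mean over $P$. It is Chow polystable if and only if, in addition, equality holds only
for affine functions. The criterion is often stated for convex envelopes of functions on
$P_k$. This is equivalent, since a convex function lies below the convex envelope of its
values on $P_k$.

Semistability forces $P_k$ and $P$ to have the same barycenter. One says that the
\emph{Futaki-Ono invariants vanish} when this holds for all $k$.

Let $a_k$ and $A$ be the affine functions for which the linear forms
$$\Ch_k(f)=k^{-n}\sum_{P_k}a_kf-\int_Pf,\qquad
{\cal L}(f)=\int_{\partial P}f\,d\sigma-\int_PAf$$
vanish on affine functions. By (\ref{EM}),
\begin{equation}\label{ak}
a_k=1-\frac A{2k}+O(k^{-2}).
\end{equation}
Following \cite{YZ}, we call $(X,L^k)$ \emph{relatively Chow semistable} if $\Ch_k(f)\ge0$
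for all convex $f$, and \emph{relatively Chow polystable} if, in addition, equality holds
only for affine $f$. When the Futaki-Ono invariants vanish, $a_k$ and $A$ are positive
constants, and these are the ordinary notions.

Fix an interior point $o$ of $P$. A convex function $f$ on $P$ is \emph{normalized} if
$f\ge0$ and $f(o)=0$. Every convex function is the sum of a normalized one and an affine
one.

\begin{definition}(\cite{Don02})
$(X,L)$ is \emph{uniformly K-stable} (relative to its torus) if there is
$\varepsilon\in(0,1)$ such that
${\cal L}(f)\ge\varepsilon\int_{\partial P}f\,d\sigma$ for all normalized convex $f$.
\end{definition}

\section{A quadrature rule for a cone}

In this section, $\cc$ is a pointed rational cone with nonempty interior, of dimension
$d\ge1$, and $\theta=\theta(\cc)$ is positive.

\begin{proposition}\label{repair}
Let $0<t<\theta$. Let $\kappa$ be a kernel on $\cc$ which is $\delta$-good outside a finite
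set. If $d=1$, assume also that $\kappa(y+1,x+1)=\kappa(y,x)$ for large $y$. Then there is
a kernel $\kappa'$, equal to $\kappa$ for $y$ outside a bounded set, which is
$\delta'$-good everywhere for some $\delta'>0$, and whose weight at $0$ is at most $1-t$.
\end{proposition}

We first fix some notations. Let $R$ be the range of $\kappa$, and let $E$ be a finite set
of lattice points, containing $0$, outside of which $\kappa$ is $\delta$-good. Put
$$C_0=\sum_{x\in E}(w(x)+\delta),\qquad C_1=2(C_0+1)/\delta.$$
Let $\eta=0$ if $d=1$, and
$\eta=\min\big(\frac\delta2,\,1-t,\,\frac{\theta-t}{2C_1}\big)$ if $d\ge2$. Define a
function on $\cc\cap\Lambda$ by
$$s=t\,{\bf 1}_{\{0\}}+\eta\,{\bf 1}_{\partial\cc}.$$
We will obtain weights at most $1-s$.

Choose a linear form $\ell$, positive on $\cc\setminus\{0\}$, such that the vertices
$0,q_1,q_2,\dots$ of $Q=\{y\in\cc\;;\;\ell(y)\le1\}$ are lattice points. If $d=1$ we take
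$Q=[0,1]$. Let $r$ be a large multiple of $4$, and let $S=2rQ\cap\Lambda$. For $y\in rQ$,
the measure $\kappa(y,\cdot)$ is supported in $S$. For a function $g$ on $2rQ$, set
$$\Phi(g)=\int_{rQ}j_g+\sum_S(1-w)g.$$

\begin{lemma}\label{truncated}
If $r$ is large enough, then $\Phi(g)\ge\sum_Ssg$ whenever $g$ is the convex envelope of a
nonnegative function on $S$.
\end{lemma}
\begin{proof}
\emph{The case $d=1$.} Here $\theta=\frac12$, and $w(x)=1$ for large $x$ by translation
invariance. Put $\alpha=\sum(1-w(x))$ and $\beta=\sum x(1-w(x))$. For an integer $c\ge0$,
let $g_c(y)=(c-y)_+$ and $h_c(y)=(y-c)_+$. We have $D(g_c)=c/2$. For large $c$, the number
$\int j_{g_c}\ge0$ does not depend on $c$, and (\ref{identity}) reads
$$c/2=\int j_{g_c}+\alpha c-\beta.$$
Hence $\alpha=\frac12$ and $\beta\ge0$.

The function $g$ is a nonnegative combination of $1$ and of the functions $g_c,h_c$, so it
is enough to consider these. First, $\Phi(1)=\frac12\ge t$. If $c\le r-R$, then
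$\Phi(g_c)=c/2\ge tc$, and $\Phi(h_c)=\beta\ge0$ because $h_c=g_c+y-c$. If $c>r-R$ and $r$
is large, then $\Phi(g_c)\ge c/2-\beta\ge tc$, and $\Phi(h_c)\ge0$ because $h_c$ vanishes
wherever $w\ne1$.

\medskip
\emph{The case $d\ge2$.} Suppose that $\Phi(g)<\sum sg$. Put $M=\max_Eg$ and
$B=\sum_{S\cap\partial\cc}g$. Since $j_g\ge0$,
$$\delta B-C_0M\le\Phi(g)<tg(0)+\eta B\le M+\delta B/2.$$
Thus $M>0$. We scale $g$ so that $M=1$. Then $B\le C_1$ and
\begin{equation}\label{contra}
\Phi(g)<t+\eta C_1\le(\theta+t)/2.
\end{equation}
We will contradict this by cutting $g$ down to an element of $\CK(\cc)$.

The edges of $\cc$ lie in $\partial\cc$. For $a=r/4$ or $a=r/2$, convexity bounds $g(aq_i)$
by the mean of the values $g(a'q_i)$ over the integers $a'$ with $|a'-a|\le r/4$. This mean
is at most $2C_1/r$. By convexity again,
$$g\le2C_1/r\quad\mbox{on }\{y\in\cc\;;\;r/4\le\ell(y)\le r/2\}.$$
Let $N(\tau)$ be the number of points of $S\cap\partial\cc$ where $g>\tau$. We have
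$\int_0^\infty N(\tau)\,d\tau=B\le C_1$. So we can choose $\tau$ with
$$\frac{2C_1}r\le\tau\le\frac{2C_1}{\sqrt r},\qquad\tau N(\tau)\le\frac{2C_1}{\log r}.$$
Define $h=(g-\tau)_+$ on $(r/2)Q$, and $h=0$ on the rest of $\cc$. This function vanishes
for $\ell\ge r/4$ and is locally convex, so $h\in\CK(\cc)$. For $r$ large we have
$E\subset(r/2)Q$, hence $h(0)=\max h\ge1-\tau$.

Let $Z=\{h=0\}$ and $U=\cc\setminus Z$. Note that $Z+\cc\subset Z$. If $B(y,R)$ does not meet
$U$, then $j_h(y)=0$. If it meets $U$, then $B(y,R)\cap\cc\subset(r/2)Q$ for $r$ large, and
$h=g-\min(g,\tau)$ on this set. In that case $j_h(y)\le j_g(y)+\tau$, and $j_h(y)=j_g(y)$ if
the ball does not meet $Z$. Therefore
\begin{equation}\label{gap}
\int_\cc j_h\le\int_{rQ}j_g+\tau\vol(Y),
\end{equation}
where $Y$ is the set of $y\in\cc$ such that $B(y,R)$ meets both $U$ and $Z$.

We claim that $\vol(Y)\le C_2N(\tau)$, with $C_2$ independent of $r$ and $g$. Fix $v$ with
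$B(v,R)\subset\cc$. If $y\in Y$, then $y+v\in Z$ and $y-v\notin Z$, because
$Z+\cc\subset Z$. Hence each line parallel to $v$ meets $Y$ inside a segment of length
$2|v|$. Next, take $z\in U\cap B(y,R)$ and move it in the direction $-v$ until it reaches a
point $z'\in\partial\cc$. Then $z'\in U$. Write $z'=\sum t_iq_i$, with $t_i\ge0$ and the
$q_i$ in one facet of $\cc$, and let $x=\sum\lfloor t_i\rfloor q_i$. This is a lattice point
of $\partial\cc$ at bounded distance from $z'$. It belongs to $U$, since $z'-x\in\cc$. So the
line through $y$ parallel to $v$ passes at bounded distance from one of the $N(\tau)$ points
counted above. The claim follows.

Finally, $0\le h\le g$ on $S$. Outside $E$ we have $1-w\ge0$, and on $E$ we have
$g-h\le\tau$. Thus $\sum(1-w)h\le\sum_S(1-w)g+C_0\tau$. With (\ref{identity}) and
(\ref{gap}), this gives
$$\theta(1-\tau)\le D(h)\le\Phi(g)+C_2\,\tau N(\tau)+C_0\tau.$$
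As $r\to\infty$, both $\tau$ and $\tau N(\tau)$ tend to $0$, uniformly in $g$. This
contradicts (\ref{contra}).
\end{proof}

\noindent{\bf Proof of Proposition \ref{repair}.}
Fix $r$ large. On $S$, put
$$m(x)=\int_{rQ}\kappa(y,x)\,dy,\qquad b=m+1-w-s.$$
Then $b\ge0$. Indeed, $1-w-s\ge0$ outside $E$, while $m=w$ and $s\le1$ on $E$. Lemma
\ref{truncated} says that $\int_{rQ}g\le\sum_Sbg$.

A triangulation $\cal T$ of $2rQ$ with vertices in $S$ defines a kernel $\kappa_{\cal T}$ on
$2rQ$, by barycentric coordinates. Put $m_{\cal T}(x)=\int_{rQ}\kappa_{\cal T}(y,x)\,dy$. Let
$\varphi\ge0$ be a function on $S$, with convex envelope $g$. For a suitable $\cal T$ we have
$g=\sum_x\kappa_{\cal T}(\cdot,x)\varphi(x)$, and so
$$\sum_Sm_{\cal T}\varphi=\int_{rQ}g\le\sum_Sbg\le\sum_Sb\varphi.$$
Hence no hyperplane strictly separates the convex hull of the finitely many vectors
$m_{\cal T}$ from the set $\{u\in\R^S\;;\;u\le b\}$. It follows that some convex combination
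$m'$ of the $m_{\cal T}$ satisfies $m'\le b$.

Let $\kappa'$ be the same combination of the $\kappa_{\cal T}$ for $y\in rQ$, and let
$\kappa'=\kappa$ elsewhere. Its weights are $w-m+m'\le1-s$ on $S$, and they are unchanged
outside $S$. $\Box$

\section{A quadrature rule for a lattice polytope}

We now assemble the kernels of the transverse cones.

\begin{theorem}\label{quadrature}
Assume that $\theta(\tc(P,F))>0$ for every proper face $F$ of $P$, and let $0<t<\frac12$.
There are $R,\rho,\delta>0$ such that, for $k\ge\rho$, the polytope $kP$ carries a kernel of
range $R$ whose weights satisfy:

(a) $w\le1$ on $kP\cap\Lambda$;

(b) $w\le1-\delta$ on the boundary of $kP$;

(c) $w\le1-t$ at the boundary points whose distance to the faces of codimension $2$ is at
least $\rho$.

In particular, $\int_{kP}g\le\sum_{kP\cap\Lambda}wg$ for every convex function $g$.
\end{theorem}

Let $\CP$ be the family of all lattice translates of the polytopes $kP$, $k\ge1$, and of the
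cones $T(P,F)$.

\begin{definition}
A \emph{local rule} of radius $R$ assigns to each $\pp\in\CP$ a kernel $\kappa_\pp$ of range
$R$, compatibly with lattice translations, in such a way that $\kappa_\pp(y,\cdot)$ depends
only on $y$ and on $\pp\cap B(y,R)$.
\end{definition}

The weight of a lattice point $x$ then depends only on $\pp\cap B(x,2R)$.

\medskip\noindent{\bf Proof of Theorem \ref{quadrature}.}
We prove the following statement by induction on $j=0,\dots,n$.

\smallskip
$(H_j)$ \emph{There are a local rule and $\delta>0$ such that, for every face $F$ of
codimension at most $j$, the kernel on $T(P,F)$ is $\delta$-good everywhere, with boundary
weights at most $1-t$ if $F$ is a facet.}

\smallskip
By Lemma \ref{models}(a), the theorem follows from $(H_n)$.

Let $v_1,\dots,v_N$ be the vertices of $P$. A point $y\in kP$ can be written $\sum t_iv_i$,
with $t_i\ge0$ and $\sum t_i=k$. So it lies in the lattice polytope
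$\sum\lfloor t_i\rfloor v_i+k'P\subset kP$, for an integer $0\le k'<N$. Each $T(P,F)$ is a
union of lattice translates of polytopes $kP$. Hence there is $R$ such that every point $y$ of
every $\pp\in\CP$ is the barycenter of a probability measure on $\pp\cap\Lambda\cap B(y,R)$.
Take for $\kappa_\pp(y,\cdot)$ the one of least $\ell^2$ norm. This is a local rule. On $V$ all
its weights equal $1$, by translation invariance. This proves $(H_0)$.

Assume $(H_{j-1})$. Let $F$ be a face of codimension $j$, and put $\cc=\tc(P,F)$ and
$\Lambda_F=\Lambda\cap\lin(F)$. Choosing a complement of $\Lambda_F$ in $\Lambda$, we identify
$T(P,F)$ with $\lin(F)\times\cc$, lattices included. A kernel $\kappa$ on $T(P,F)$ which is
invariant under $\Lambda_F$ induces a kernel on $\cc$,
\begin{equation}\label{descend}
\bar\kappa(z,x)=\int_{\lin(F)/\Lambda_F}\ \sum_{u'\in\Lambda_F}
\kappa\big((u,z),(u',x)\big)\,du.
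\end{equation}
By invariance, the weight of $\bar\kappa$ at $x$ equals the weight of $\kappa$ at any point
$(u',x)$.

We apply this to the kernel $\kappa$ given by $(H_{j-1})$. By Lemma \ref{models}(b),
$\bar\kappa$ is $\delta$-good outside a finite set. If $j=1$, it is translation invariant far
from $0$. Proposition \ref{repair} gives a kernel $\bar\kappa'$ on $\cc$ which is
$\delta'$-good everywhere and equals $\bar\kappa$ outside a bounded set $U_F$. When $j=1$, we use
the given value of $t$, as Example \ref{halfline} allows. Let $\kappa_0$ be the kernel of
multilinear interpolation on $\lin(F)$, for some basis of $\Lambda_F$. Define a kernel
$\kappa_F$ on $T(P,F)$ by
$$\kappa_F\big((u,z),(u',x)\big)=\kappa_0(u,u')\,\bar\kappa'(z,x)\quad\mbox{if }z\in U_F,$$
and $\kappa_F=\kappa$ if $z\notin U_F$. It is invariant under $\Lambda_F$ and induces
$\bar\kappa'$. So its weights are as required.

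It remains to include the kernels $\kappa_F$ in a local rule. Choose $R'$ larger than the radius
of the old rule, than the ranges of the $\kappa_F$, and than the distance to $\lin(F)$ of any
point of $\lin(F)\times U_F$, for all $F$ of codimension $j$. Let $\pp\in\CP$ and $y\in\pp$.
Suppose that, for some such $F$ and some $a\in\Lambda$,
$$\pp\cap B(y,R')=(a+T(P,F))\cap B(y,R'),\qquad y-a\in\lin(F)\times U_F.$$
Then we replace $\kappa_\pp(y,x)$ by $\kappa_F(y-a,x-a)$. Otherwise we keep it.

There is no ambiguity. The interior of the ball meets $a+\lin(F)$, and it meets no other face of
$\pp$ of codimension $j$. So $a+T(P,F)$ is the tangent cone of $\pp$ along a well-determined
face. This determines $F$, and $a$ modulo $\Lambda_F$. We have thus defined a local rule of
radius $R'$. It gives $\kappa_F$ on $T(P,F)$. It changes nothing on $T(P,F')$ when $F'$ has
codimension less than $j$, since this cone has no face of codimension $j$. This proves $(H_j)$.
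$\Box$

\section{A criterion for asymptotic Chow stability}

We can now prove the result stated in the introduction.

\begin{theorem}\label{main}
Let $P$ be a lattice polytope of dimension $n$, and let $(X,L)$ be the corresponding polarized
toric variety. The following conditions are equivalent.

(i) $(X,L)$ is uniformly K-stable, and $\theta(\tc(P,F))>0$ for every proper face $F$.

(ii) There is $c>0$ such that, for all large $k$ and all normalized convex $f$,
$$\Ch_k(f)\ge c\,k^{-n}\sum_{\partial P_k}f.$$
They imply that $(X,L^k)$ is relatively Chow polystable for all large $k$, and hence Chow
polystable if the Futaki-Ono invariants vanish.

If $\theta(\tc(P,F))<0$ for some $F$, then for all large $k$ the pair $(X,L^k)$ is neither
relatively Chow semistable nor Chow semistable.
\end{theorem}
\begin{proof}
\emph{(i) implies (ii).} Let $\varepsilon$ be the constant of uniform K-stability. Choose
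$t<\frac12$ and $\eta\in(0,1)$ with $2(1-\eta)t=1-\varepsilon$, and apply Theorem
\ref{quadrature}. Let $G_k$ be the set of points of $\partial P_k$ at distance at least $\rho/k$
from the faces of codimension $2$. For a normalized convex function $f$, put
$$B=k^{1-n}\sum_{\partial P_k}f,\qquad B'=k^{1-n}\sum_{G_k}f.$$
After dividing $kP$ by $k$, the weights satisfy
$1-w\ge(1-\eta)t\,{\bf 1}_{G_k}+\eta\delta\,{\bf 1}_{\partial P_k}$. By (\ref{identity}) and
(\ref{ak}),
\begin{equation}\label{first}
2k\Ch_k(f)\ge(1-\varepsilon)B'+2\eta\delta B-k^{-n}\sum_{P_k}Af-\frac Ck\,k^{-n}\sum_{P_k}f.
\end{equation}
Here and below, $C$ denotes constants independent of $f$, $k$ and a parameter $s\in[0,1)$, while
$C_s$ may depend on $s$. Put
$$P^s=o+s(P-o),\qquad f_s(y)=f(o+s(y-o)).$$
The function $f_s$ is convex and normalized, and $f_s\le f$.

For $y\in P\setminus\{o\}$, let $y^*$ be the point where the ray from $o$ through $y$ meets
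$\partial P$. At a boundary point, a kernel is supported in the boundary. Hence
$$f(y)\le f(y^*)\le\sum_{x\in\partial P_k,\ |x-y^*|\le R/k}f(x).$$
Integrating gives $\int_Pf\le CB$. A given $x$ occurs in this sum for at most $C(k(1-s)+1)$ points
$y\in P_k\setminus P^s$, since these lie within $R/k$ of the segment $o+[s,1](x-o)$. Therefore
\begin{equation}\label{shell}
k^{-n}\sum_{P_k\setminus P^s}f\le C\Big(1-s+\frac1k\Big)B,\qquad k^{-n}\sum_{P_k}f\le CB.
\end{equation}

On a compact subset of the interior of $P$, the supremum and the Lipschitz constant of a
nonnegative convex function are bounded by a constant times its integral over $P$. So for $f$ on
$P^s$, and for $f_s$ on $P$, both are at most $C_sB$. Comparing Riemann sums with integrals, we get
\begin{equation}\label{riemann}
k^{-n}\sum_{P_k\cap P^s}Af\le\int_{P^s}Af+\frac{C_s}kB,\qquad
\int_{\partial P}f_s\,d\sigma\le B'+\frac{C_s}kB.
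\end{equation}
The second inequality also uses $f_s\le f$, and the fact that $\partial P_k\setminus G_k$ has
$O(k^{n-2})$ points. A change of variables, followed by uniform K-stability for $f_s$, gives
$$\int_{P^s}Af\le\int_PAf_s+C(1-s)B\le(1-\varepsilon)\int_{\partial P}f_s\,d\sigma+C(1-s)B.$$
Inserting this, (\ref{shell}) and (\ref{riemann}) in (\ref{first}), we obtain
$$2k\Ch_k(f)\ge\Big(2\eta\delta-C(1-s)-\frac{C_s}k\Big)B.$$
Taking first $s$ close to $1$, and then $k$ large, proves (ii) with $c=\eta\delta/2$.

If (ii) holds and $\Ch_k(f)=0$ for a normalized $f$, then $f$ vanishes at the vertices of $P$, so
$f=0$. This is relative polystability.

\medskip
\emph{Test functions along a face.} Let $F$ be a proper face of dimension $p$, let $x_0$ be a vertex
of $F$, and let $\pi:V\to V/\lin(F)$ be the projection. For $g\in\CK(\tc(P,F))$, put
\begin{equation}\label{test}
f_k(y)=g\big(k\,\pi(y-x_0)\big).
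\end{equation}
This function is convex, and it is normalized for large $k$. For $z$ in the support of $g$ and $k$
large, the fiber of $k(P-x_0)$ over $z$ is at bounded Hausdorff distance from a translate of $kF$. Its
volume is therefore $k^p\vol(F)+o(k^p)$, uniformly in $z$. The same holds for its number of lattice
points when $z$ is a lattice point. (The volume of a vertex is $1$.) Since $a_k\to1$,
$$\lim k^{n-p}\Ch_k(f_k)=\vol(F)D(g),\qquad
\liminf k^{-p}\sum_{\partial P_k}f_k\ge\vol(F)g(0).$$
If $D(g)<0$, then $\Ch_k(f_k)<0$ for all large $k$. Since Chow semistability implies relative Chow
semistability, this proves the last assertion of the theorem.

\medskip
\emph{(ii) implies (i).} The two limits above give $\theta(\tc(P,F))\ge c$. If $f$ is smooth, convex
and normalized, then (\ref{EM}), (\ref{ak}) and (ii) give
${\cal L}(f)\ge2c\int_{\partial P}f\,d\sigma$. Any normalized convex $f$ is a uniform limit of such
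functions: mollify $f_s$, then compose with a smooth convex nondecreasing function, close to $a\mapsto
a_+$, which vanishes up to the value taken at $o$.
\end{proof}

We now compute $\theta$ for two families of cones.

\begin{proposition}\label{values}
Let $\cc$ be a cone of dimension $d$ of one of the following types:

(a) $d=2$;

(b) $\cc=\{(h,y)\;;\;h\ge0,\ y\in hQ\}\subset\R\times\R^{d-1}$, with lattice $\Z^d$, where $d\ge2$ and
$Q$ is a product of integral dilates of standard simplices.

If $e(\cc)\le(d+1)!$, then $\theta(\cc)=1-e(\cc)/(d+1)!$.
\end{proposition}
\begin{proof}
By (\ref{upper}), only the lower bound is needed.

(a) The lattice points on the bounded edges of $K$ divide $\cc$ into $e(\cc)$ cones, each generated by a
basis $v,v'$ of the lattice. Cut each of them by the lattice lines parallel to $v$, $v'$ and $v-v'$, and
take the kernel of barycentric coordinates. Each triangle contributes $\frac16$ to the weight of each of
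its vertices. The origin belongs to $e(\cc)$ triangles, and every other lattice point to $3$ or $6$. We
conclude by (\ref{lower}).

(b) Put $p=d-1$, so that $e(\cc)=p!\vol(Q)$. For $g\in\CK(\cc)$, let $\gamma(h)$ be the mean of $g(h,hy)$
over $y\in Q$. Then $\gamma\in\CK(\R_+)$ and $\gamma(0)=g(0)$. For an integer $h\ge1$, products of
Bernstein polynomials define a kernel on $hQ$ whose weights are all equal. So the mean of $g$ over the
lattice points of height $h$ is at least $\gamma(h)$. The number of these points is a product of binomial
coefficients, and can be written
$$E(h)=\vol(Q)\prod_{i=1}^p(h+r_i),\qquad r_i>0,\qquad\vol(Q)\prod_ir_i=1.$$
Bounding $\gamma$ by its linear interpolation at the integers, we find
$$D(g)\ge\sum_{h\ge0}\big(E(h)-\vol(Q)I(h)\big)\gamma(h),\qquad
I(h)=\int_{-1}^1(h+u)_+^p(1-|u|)\,du.$$
We have $I(0)=1/(d(d+1))$, so that $\vol(Q)I(0)=e(\cc)/(d+1)!\le1$. For $h\ge1$, Minkowski's inequality and
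the superadditivity of the geometric mean give
$$I(h)^{1/p}\le h+I(0)^{1/p}\le h+\Big(\prod r_i\Big)^{1/p}\le\prod(h+r_i)^{1/p}.$$
Thus the terms with $h\ge1$ are nonnegative, and the term with $h=0$ is $(1-e(\cc)/(d+1)!)\,g(0)$.
\end{proof}

Type (b) corresponds to the affine cones over Segre-Veronese varieties. It includes smooth points, the
quotient singularities $\frac1m(1,\dots,1)$, and the ordinary double point of a threefold.

\begin{corollary}\label{explicit}
Let $(X,L)$ be a uniformly K-stable polarized toric variety of dimension $n\ge2$ whose Futaki-Ono invariants
vanish. Assume that $n=2$, or that the cones of $P$ at its vertices are of type (b). The following conditions
are equivalent.

(i) $(X,L^k)$ is Chow polystable for all large $k$.

(ii) $(X,L^k)$ is Chow semistable for infinitely many $k$.

(iii) Every point of $X$ has multiplicity less than $(n+1)!$.
\end{corollary}
\begin{proof}
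The transverse cones along the proper faces of positive dimension are smooth, so their $\theta$ is positive.
Hence (iii) implies (i), by Proposition \ref{values} and Theorem \ref{main}. Clearly (i) implies (ii).

If (iii) fails, it fails at a vertex. The function $g$ used for (\ref{upper}) then has $\sum g=1$ and
$\int g\ge1$. For large $k$, the test function (\ref{test}) satisfies $k^n\Ch_k(f_k)\le a_k-1$. This is negative
by (\ref{ak}), since $A>0$. So (ii) fails.
\end{proof}

\begin{example}
Let $P$ be the rhombus with vertices $(\pm m,0)$ and $(0,\pm1)$, and take $o=0$. The Futaki-Ono invariants vanish
by central symmetry, and $A=2/m$. For a smooth normalized convex $f$, the divergence theorem gives
$$m\int_{\partial P}f\,d\sigma=\int_P(2f+y\cdot\nabla f)\ge3\int_Pf,$$
so $(X,L)$ is uniformly K-stable with $\varepsilon=\frac13$. The multiplicities at the vertices are $2$ and $2m$.
Thus $(X,L)$ is asymptotically Chow polystable for $m=1,2$, and asymptotically Chow unstable for $m\ge3$.
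\end{example}

\begin{example}
Suppose that the primitive normals $\xi$ to the facets of $P$ form a unimodular system, as is the case for order
polytopes and flow polytopes. The hyperplanes $\{\xi=a\}$, $a\in\Z$, cut $V$ into lattice polytopes. Refine this
subdivision to a $\Lambda$-invariant triangulation with vertex set $\Lambda$. The corresponding kernel has weights
$1$ on $V$. Its restriction to $T(P,F)$ has weights at most $1$, and less than $1$ on the boundary. By
(\ref{descend}) and (\ref{lower}), all the numbers $\theta(\tc(P,F))$ are positive. For these varieties, uniform
K-stability alone is therefore equivalent to condition (ii) of Theorem \ref{main}.
\end{example}

\end{document}
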